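\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Mutually unbiased bases with bounded Schmidt rank]{The maximum number of mutually unbiased bases with bounded Schmidt rank}
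\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many mutually unbiased bases of $\C^m\otimes\C^n$ can consist of vectors of Schmidt rank at most $k<m$, if $n$ is unrestricted? Cariello proved that there are at most $k(m^2-1)/(m-k)$. We show that the maximum is at least $1-\frac1k-o(1)$ times this number as $m\to\infty$, uniformly in $k$ and with no arithmetic condition on $m$. This determines the maximum asymptotically as $k\to\infty$, and up to an absolute constant for all $k\geq2$. We also determine it exactly in several families, including $k\geq m-2$ for every prime power $m$. The main tool is a theorem that refines pairwise independent projective measurements, defined over a cyclotomic field, to mutually unbiased bases of a larger space.
\end{abstract}

\maketitle

\section{Introduction}

Orthonormal bases of $\C^d$ are mutually unbiased if $|\langle u,v\rangle|^2=1/d$ whenever $u$ and $v$ come from different bases. In a bipartite space, a large family of such bases must contain entanglement. Wie\'sniak, Paterek and Zeilinger \cite{WPZ} computed the total purity of a complete family, and McNulty, Pammer and Weigert \cite{MPW} bounded the number of product bases when one factor has dimension two or three.

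Both results were extended by Cariello \cite{Cariello}. Let $\cP(\psi)=\Tr(\rho^2)$, where $\rho$ is the reduced state of the unit vector $\psi$. He proved that any $t$ mutually unbiased bases $\{\psi_{ji}\}_i$ of $\C^m\otimes\C^n$ satisfy
\begin{equation}\label{purity}
\sum_{j=1}^t\sum_{i=1}^{mn}\cP(\psi_{ji})\leq(m^2+t-1)n.
\end{equation}
For $k<m$, let $N(m,k)$ be the largest $t$ such that, for some $n\geq m$, the space $\C^m\otimes\C^n$ has $t$ mutually unbiased bases whose vectors all have Schmidt rank at most $k$. Cariello deduced from \eqref{purity} that
\begin{equation}\label{upper}
N(m,k)\leq B(m,k):=\frac{k(m^2-1)}{m-k}.
\end{equation}
This leaves the following problem.
\begin{quote}
What is the true size of $N(m,k)$?
\end{quote}

We know of no better upper bound than \eqref{upper}; see the review \cite{Review}. In the other direction, complete families in $\C^m\otimes\C^k$ give $N(m,k)\geq km+1$ if $km$ is a prime power. Bases with $k$ equal Schmidt coefficients are obtained from tensor products in \cite{Shi}, in numbers that depend on the factorization of the dimensions. Two difficulties remain. For general $m$ we have no complete family to start from. Moreover, $B(m,k)$ can be much larger than $km$: it has order $m^3$ when $k=m-1$.

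We overcome both and prove that
$$\left(1-\frac1k-o(1)\right)\frac{k(m^2-1)}{m-k}\ \leq\ N(m,k)\ \leq\ \frac{k(m^2-1)}{m-k}$$
as $m\to\infty$ through all integers, uniformly in $k<m$ (theorem \ref{main}). In particular, $N(m,k)/B(m,k)\to1$ as $k\to\infty$, whatever the size of $m>k$. In addition,
$$N(m,k)=\frac{k(m^2-1)}{m-k}$$
if $m=s^a$ for a prime power $s$ and $\frac km\in\{\frac1s,\frac{s-2}s,\frac{s-1}s\}$. For example, if $m$ is a prime power, the maximum number of mutually unbiased bases containing no vector of full Schmidt rank is exactly $(m-1)^2(m+1)$. Inequality \eqref{purity} is also optimal: it is attained for every $m$ once $t$ is large (corollary \ref{corpurity}).

The rank $k=1$ is exceptional, since $N(m,1)=B(m,1)$ holds only if $\C^m$ has a complete family (lemma \ref{product}). For a fixed $k\geq2$ and general large $m$, a factor $k/(k-1)$ still separates our bounds. We make no attempt to keep $n$ small.

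In section 2 we give an explicit construction, which suffices when $k=o(m)$. In section 3 we show how to refine pairwise independent measurements to mutually unbiased bases. This reduces the remaining range to a question on random variables, which is treated in section 4. The main theorem is proved in section 5.

\section{Bases with low Schmidt rank}

In this section we show that one extra unit of Schmidt rank removes the arithmetic restriction from the bound $km+1$.

Write $[d]=\{1,\ldots,d\}$. For a finite set $A$, the canonical basis of $\C^A$ is $\{e_a\}$. A vector of $\C^A$ is \emph{flat} if its entries are roots of unity divided by $\sqrt{|A|}$. We use the prime number theorem freely, together with two standard facts.

\begin{itemize}
\item[(K1)] If $q$ is a prime power, then $\C^q$ has $q+1$ mutually unbiased bases: the canonical one and $q$ bases of flat vectors \cite{WF}. Taking tensor products, we see that for any $M,t$ there is a multiple $K$ of $M$ such that $\C^K$ has $t$ mutually unbiased bases of flat vectors.
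\item[(K2)] There is a real Hadamard matrix of order $p+1$ for every prime $p\equiv3\pmod4$ \cite{Paley}. By Dirichlet's theorem, every positive integer divides the order of a real Hadamard matrix.
\end{itemize}

Tensoring the second factor with mutually unbiased bases increases $n$ and preserves Schmidt ranks. So we can ignore the condition $n\geq m$.

\begin{Theorem}\label{small}
Let $m/2\leq d\leq(k-1)m$. If $\C^d$ has $t$ mutually unbiased bases, then $N(m,k)\geq t$. In particular, for $2\leq k<m$ we have $N(m,k)\geq q+1$, where $q$ is the largest prime power not exceeding $(k-1)m$.
\end{Theorem}

\begin{proof}
Let $\ell=\lceil d/m\rceil\leq k-1$ and $b=\ell m-d$. Then $0\leq b<m$ and $b\leq d$. By (K1), there is a set $Z$ such that $\ell m$ divides $|Z|$ and $\C^Z$ has $t$ mutually unbiased bases. Take $Z_0\subset Z$ with $|Z_0|=d|Z|/(\ell m)$ and put
$$R=([d]\times Z)\setminus([b]\times Z_0).$$
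Since $|R|=(\ell m-b)|Z_0|=d|Z_0|$, there is a bijection $\phi:[d]\times Z_0\to R$. Hence
$$(x,y,z)\longmapsto\begin{cases}(x,(y,z))&\text{if }(y,z)\in R,\\ (d+y,\phi(x,z))&\text{otherwise}\end{cases}$$
is a bijection from $[d]\times[d]\times Z$ to $[\ell m]\times R$. The induced unitary sends $u\otimes v\otimes w$ to
\begin{equation}\label{twoterms}
(u\oplus0)\otimes f+(0\oplus v|_{[b]})\otimes f',
\end{equation}
where $f=(v\otimes w)|_R$ and $f'=(u\otimes w|_{Z_0})\circ\phi^{-1}$.

Cut $[\ell m]$ into $\ell$ consecutive intervals of length $m$, and so identify the target space with $\C^m\otimes(\C^\ell\otimes\C^R)$. The first term of \eqref{twoterms} has Schmidt rank at most $\ell$. The second has Schmidt rank at most $1$, because $0\oplus v|_{[b]}$ is supported on the last interval. Thus the images of $t$ mutually unbiased product bases of $\C^d\otimes\C^d\otimes\C^Z$ have Schmidt rank at most $k$.

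For the last statement, use (K1) and note that $q>m/2$, as $]m/2,m]$ contains a power of $2$.
\end{proof}

\begin{remark}\label{real}
The same proof works over $\R$. There are $d/2+1$ real mutually unbiased bases in dimension $d=4^a$ \cite{CCKS}. A suitable $Z$ is supplied by \cite{WB}: use \eqref{net} below, with $\alpha_i=1$ and a high Kronecker power of a matrix from (K2). For $3\leq k<m$ we obtain more than $(k-1)m/8$ real bases of Schmidt rank at most $k$. So the real bound $\frac{k(m(m+1)-2)}{2(m-k)}$ of \cite{Cariello} has the right order for all $3\leq k\leq m/2$.
\end{remark}

Product bases are more rigid, as the following consequence of \cite{MPW} shows.

\begin{lemma}\label{product}\leavevmode
\begin{itemize}
\item[$a)$] $N(m,1)=m+1$ if and only if $\C^m$ has $m+1$ mutually unbiased bases.
\item[$b)$] If $m$ is not a square, then $\R^m\otimes\R^n$ has at most two mutually unbiased product bases.
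\end{itemize}
\end{lemma}

\begin{proof}
Let $\{a_{ji}\otimes b_{ji}\}_i$ be mutually unbiased product bases, with unit factors. Then $|\langle a_{ji},a_{j'i'}\rangle|^2=1/m$ for $j\neq j'$ \cite[Theorem 1]{MPW}. Also $\sum_ia_{ji}a_{ji}^*=nI$.

\underline{Part $a)$:} The spaces $\operatorname{span}_i\{a_{ji}a_{ji}^*\}$ contain $I$ and have dimension at least $m$. Their traceless parts are pairwise orthogonal. If there are $m+1$ of them, each has dimension exactly $m$. For fixed $j$, take $m$ linearly independent vectors among the $a_{ji}$. Their projections span the $j$th space, so $I$ is a linear combination of them. This forces the $m$ vectors to be orthogonal, and we obtain $m+1$ mutually unbiased bases of $\C^m$. The converse follows by taking tensor products.

\underline{Part $b)$:} Given three real bases, the number
$$\pm\frac n{\sqrt m}=n\langle a_{11},a_{31}\rangle=\sum_i\langle a_{11},a_{2i}\rangle\langle a_{2i},a_{31}\rangle$$
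is rational.
\end{proof}

In particular, the computer-assisted result \cite{Six}, that $\C^6$ has at most three mutually unbiased bases, implies that \eqref{upper} is strict for $(m,k)=(6,1)$. We do not use this below.

\section{From measurements to mutually unbiased bases}

In this section we prove that it is enough to construct measurements whose projections have arbitrary rank (theorem \ref{refinement}).

A vector or matrix is \emph{cyclotomic} if its entries lie in the field generated over $\Q$ by the roots of unity. This field is closed under conjugation and contains the square roots of all rational numbers. \emph{All vectors, bases and unitaries in this section are cyclotomic.} We denote the normalized trace by $\tau$.

\begin{definition}
A \emph{measurement} on $\C^D$ is an orthogonal decomposition $\C^D=\bigoplus_yW_y$ into nonzero subspaces, each having a cyclotomic orthonormal basis. Two measurements, with projections $P_y$ and $P'_z$, are \emph{independent} if $\tau(P_yP'_z)=\tau(P_y)\tau(P'_z)$ for all $y,z$.
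\end{definition}

Independence is the complementarity, or quasi-orthogonality, of the two commutative algebras \cite{Petz}. An orthonormal basis is independent of $\{P_y\}$ exactly when $\langle v,P_yv\rangle=\tau(P_y)$ for all its vectors $v$ and all $y$. Thus two bases are independent exactly when they are unbiased.

\begin{definition}
A list $v_1,\ldots,v_s$ of unit vectors in an $r$-dimensional space $W$ \emph{can be flattened} if there are mutually unbiased bases $\cH_1,\ldots,\cH_s$ of some $\C^K$ and an orthonormal basis $\cG$ of $W\otimes\C^K$ such that
\begin{equation}\label{flatten}
|\langle g,v_i\otimes h\rangle|^2=\frac1{rK}\qquad(g\in\cG,\ h\in\cH_i,\ 1\leq i\leq s).
\end{equation}
A set of unit vectors is \emph{good} if every finite list of its elements, with repetitions allowed, can be flattened.
\end{definition}

Unitary images and increasing unions of good sets are good. The flat vectors form a good set: take mutually unbiased bases $\cH_0,\ldots,\cH_s$ and $\cG=\{e_a\}\otimes\cH_0$. Our aim is to prove that the set of all unit vectors is good.

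\begin{lemma}\label{reduction}
A list $v_1,\ldots,v_s\in\C^r$ can be flattened in each of the following cases.
\begin{itemize}
\item[$a)$] There are mutually unbiased bases $\cH_1,\ldots,\cH_s$ such that the list of all $v_i\otimes h$, with $h\in\cH_i$, can be flattened.
\item[$b)$] There is a measurement $\bigoplus_yW_y$, with $\dim W_y=r_y$, such that $P_yv_i=\sqrt{r_y/r}\,v_{iy}$ for all $i,y$, where the $v_{iy}$ belong to a nonempty good set $\cV_y\subset W_y$.
\end{itemize}
If in $b)$ each $\cV_y$ consists of all the unit vectors of $W_y$, then we can also require that the reduced state on $\C^r$ of every $g\in\cG$ is one of the matrices $P_y/r_y$.
\end{lemma}

\begin{proof}
\underline{Part $a)$:} Suppose that the bases $\cH'_{i,h}$ and $\cG$ flatten the longer list. The bases $\{h\otimes h':h\in\cH_i,\ h'\in\cH'_{i,h}\}$, $1\leq i\leq s$, are mutually unbiased. Together with $\cG$ they flatten $v_1,\ldots,v_s$.

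\underline{Part $b)$:} For each $y$, choose one more vector $v_{0y}\in\cV_y$ and flatten $v_{0y},\ldots,v_{sy}$, obtaining $K_y$, $\cH_{iy}$ and $\cG_y$. Put
$$K=\prod_yK_y,\qquad\cH_i=\bigotimes_y\cH_{iy},\qquad\cG=\bigcup_y\Big(\cG_y\otimes\bigotimes_{y'\neq y}\cH_{0y'}\Big).$$
The left side of \eqref{flatten} equals $\frac{r_y}r\cdot\frac1{r_yK_y}\prod_{y'\neq y}\frac1{K_{y'}}=\frac1{rK}$.

For the last statement, add to the $y$th list finitely many unit vectors $w$ whose projections span all operators on $W_y$. Let $\rho$ be the reduced state of $g\in\cG_y$. Summing \eqref{flatten} over $h$ gives $\langle w,\rho w\rangle=1/r_y$ for each $w$. Hence $\rho=P_y/r_y$.
\end{proof}

The next lemma follows from a theorem of de Launey and Dawson \cite{dLD}. We include a proof by Gauss sums; compare \cite{Szollosi}.

\begin{lemma}\label{butson}
For every prime $p$ and positive integer $q$, there is a complex Hadamard matrix whose entries are $p$th roots of unity and whose order is divisible by $q$.
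\end{lemma}

\begin{proof}
Let $R$ be a real Hadamard matrix of order $\nu$ divisible by $q$. We may assume that $p$ is odd. Let $\F$ be a large finite field of characteristic $p$, with quadratic character $\eta$ and a nontrivial additive character $\chi$. Fix distinct $u_1,\ldots,u_\nu\in\F$. By Weil's bound \cite[Theorem 5.41]{LN}, each pattern of signs equals $(\eta(u_i+w))_i$ for $2^{-\nu}|\F|+O_\nu(|\F|^{1/2})$ values of $w$. So there are $w_j$ with $\eta(u_i+w_j)=R_{ij}$ for all $i,j$.

Consider the matrix whose $(i,j)$ block is $\big(\chi((x-y)^2/(u_i+w_j))\big)_{x,y\in\F}$. The additive characters diagonalize all the blocks. The eigenvalue at the character indexed by $2\xi$ is
$$\sum_x\chi\Big(\frac{x^2}{u_i+w_j}+2\xi x\Big)=g\,\chi(-u_i\xi^2)\,R_{ij}\,\chi(-w_j\xi^2),$$
where $g$ is the quadratic Gauss sum, so $|g|^2=|\F|$. For each $\xi$, these numbers form $\sqrt{\nu|\F|}$ times a unitary matrix. Hence the block matrix is Hadamard.
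\end{proof}

Let $\cD$ be the group of diagonal matrices whose diagonal entries are roots of unity. The next proof combines the bases of Wocjan and Beth \cite{WB} with the correction of phases by successively lowering their degree, an idea from gate teleportation \cite{GC}.

\begin{lemma}\label{phases}
Let $p$ be a prime and $A\subset\F_p^l$. Let $\cV\subset\C^A$ be a good set which is invariant under multiplication by scalar roots of unity and by the characters of $\F_p^l$. Then $\cD\cV$ is good.
\end{lemma}

\begin{proof}
We first describe an operation on a list $v_1,\ldots,v_s\in\C^A$. Let $X$ be a commutative ring with $\nu$ elements, containing $\mu_1,\ldots,\mu_s$ whose differences are invertible. Let $H$ be a Hadamard matrix indexed by $X\times X$, whose entries are $p$th roots of unity. Let $\alpha_i$ be functions from $X$ to the roots of unity, and let $\pi_a$ $(a\in A)$ be permutations of $X$. In $\C^X\otimes\C^X$ define
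\begin{equation}\label{net}
h_{i,z,c}=\frac1{\sqrt\nu}\sum_{x}\alpha_i(x)H(z,x)\,e_x\otimes e_{\mu_ix+c},\qquad g_{x,z'}=\frac1{\sqrt\nu}\sum_y\overline{H(z',y)}\,e_x\otimes e_y.
\end{equation}
The sets $\cH_i=\{h_{i,z,c}\}_{z,c}$ and $\{g_{x,z'}\}_{x,z'}$ are orthonormal bases. The $\cH_i$ are mutually unbiased, because lines with slopes $\mu_i\neq\mu_{i'}$ meet exactly once.

The $\nu^2$ spaces $W_{x,z'}=\operatorname{span}\{e_a\otimes g_{\pi_a(x),z'}:a\in A\}$ form a measurement, and each is identified with $\C^A$ by the indicated basis. The component of $v_i\otimes h_{i,z,c}$ in $W_{x,z'}$ is $1/\nu$ times the unit vector
\begin{equation}\label{component}
a\longmapsto v_i(a)\,\alpha_i(\pi_a(x))\,H(z,\pi_a(x))\,H(z',\mu_i\pi_a(x)+c).
\end{equation}
By the two parts of lemma \ref{reduction}, the list $v_1,\ldots,v_s$ can be flattened if all the vectors \eqref{component} lie in one good set. We use this twice.

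\underline{Step 1: $p$th roots of unity.} Let $\zeta$ be a primitive $p$th root of unity. Let $\cV_d$ consist of the vectors $\zeta^fw$, where $w\in\cV$ and $f$ is a polynomial on $\F_p^l$ of degree at most $d$. Then $\cV_1=\cV$ is good. Suppose that $\cV_{d-1}$ is good, with $d\geq2$, and let $v_i=\zeta^{f_i}w_i\in\cV_d$.

Take for $X$ a large field of characteristic $p$, and identify its additive group with $\F_p^l\times\F_p^{l'}$. Regard $A$ as a subset of the first factor and the $f_i$ as polynomials on $X$. Put
$$H(z,x)=\zeta^{\tr(zx)},\qquad\pi_a(x)=x+a,\qquad\alpha_i=\zeta^{-f_i},$$
where $\tr$ is the trace to $\F_p$. Then \eqref{component} equals $\zeta^fw_i$, where $f(a)$ is $f_i(a)-f_i(x+a)$ plus an affine function of $a$. This has degree at most $d-1$, so $\cV_d$ is good. Every function $\F_p^l\to\F_p$ has degree at most $l(p-1)$. Hence the set $\cV'$ of all $\zeta^fw$, with $f$ arbitrary and $w\in\cV$, is good.

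\underline{Step 2: arbitrary roots of unity.} A finite list in $\cD\cV$ has the form $v_i=\omega^{f_i}w_i$, where $\omega$ is a primitive $q$th root of unity, $f_i:A\to\Z_q$ and $w_i\in\cV$. Take for $H$ a Kronecker power of the matrix in lemma \ref{butson}. For a high power, its order $\nu$ is divisible by $q^{|A|}$ and is a product of prime powers that are at least $s$. A product of finite fields then serves as $X$.

Identify the \emph{set} $X$ with $\Z_q^A\times[\nu q^{-|A|}]$ in any way. Let $\pi_a$ add $1$ to the coordinate $x_a$, and put $\alpha_i(x)=\omega^{-\sum_af_i(a)x_a}$. Then $v_i(a)\alpha_i(\pi_a(x))=\alpha_i(x)w_i(a)$. Hence \eqref{component} belongs to $\cV'$.
\end{proof}

\begin{definition}
A \emph{register} is a product $A=\Z_{p_1}\times\cdots\times\Z_{p_l}$, where the $p_j$ are primes, not necessarily distinct. Let $F_j$ be the unitary Fourier transform in the $j$th coordinate. Let $\Gamma(A)$ be the group of unitaries of $\C^A$ generated by $\cD$ and the groups $F_j^{-1}\cD F_j$.
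\end{definition}

Let $Z$ be the product of some of the coordinates. Then $\Gamma(A)$ contains the following operators.
\begin{itemize}
\item[(i)] The permutation that adds to the $Z$-component any given function of the other coordinates. Indeed, translations are diagonal in the Fourier basis.
\item[(ii)] An operator $\sigma_Z$ on $\C^Z$ taking $e_0$ to $|Z|^{-1/2}\sum_ze_z$, applied only when the other coordinates satisfy any given condition. Indeed, on a single $\Z_p$ the vector $F^{-1}DFe_0$ is flat for $D=\operatorname{diag}(e^{2\pi ix^2/p})$ if $p$ is odd, and for $D=\operatorname{diag}(1,i)$ if $p=2$. A second diagonal matrix removes its phases. Replace both diagonal matrices by $I$ where the condition fails.
\end{itemize}
In particular, the orbit $\Gamma(A)e_0$ contains all flat vectors.

\begin{lemma}\label{orbit}
The orbit $\Gamma(A)e_0$ is good.
\end{lemma}

\begin{proof}
Call a set \emph{stable} if it is good and invariant under $\cD$ and the translations of $A$. The flat vectors form a stable set. We claim that $\cD F_j\cV$ is stable whenever $\cV$ is.

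The set $F_j\cV$ is good. It is invariant under translations, under the characters of the $j$th coordinate, and under the elements of $\cD$ that do not depend on that coordinate. Embed $A$ in $\F_{p_j}\times\F_{p_j}^{l'}$, using the $j$th coordinate and an arbitrary injective function of the others. Every character of this group restricts to a product of multipliers of the last two kinds. By lemma \ref{phases}, $\cD F_j\cV$ is good. Since translations normalize $\cD$, it is stable.

As $F_j^4=I$, four applications of the claim give a stable set containing both $\cV$ and $F_j^{-1}\cD F_j\cV$. Start from the flat vectors and repeat this, running cyclically through the indices $j$. We get an increasing sequence of good sets whose union contains the orbit.
\end{proof}

The second step of the next proof is a catalytic embedding in the sense of \cite{Amy}.

\begin{lemma}\label{synthesis}
For every register $A$ and every unitary $U$ of $\C^A$, there are a register $A'$ and $\gamma\in\Gamma(A\times A')$ such that $\gamma(v\otimes e_0)=Uv\otimes e_0$ for all $v$.
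\end{lemma}

\begin{proof}
The unitaries with this property are closed under products, since the factors can use separate registers $A'$.

\underline{Step 1: rational orthogonal matrices.} By the Cartan--Dieudonn\'e theorem, it suffices to treat $U=I-2ww^*/\|w\|^2$, where $w$ is a nonzero integer vector. Take a register $Z_a$ with $w_a^2$ elements for each $a$ with $w_a\neq0$, and a register $Z$ with $\|w\|^2$ elements. Let $A'=(\prod_aZ_a)\times Z$.

Start from $\|w\|^{-1}w\otimes e_0$. For each $a$, apply $\sigma_{Z_a}$ on the condition that the $A$-component is $a$, and then remove the signs. The result is the normalized indicator of $S\times\{0\}$ for a set $S\subset A\times\prod_aZ_a$ with $|S|=|Z|$. Choose a bijection $\beta:S\to Z$. Two operations of type (i) give $(x,0)\mapsto(x,\beta(x))\mapsto(0,\beta(x))$ for $x\in S$. Finally apply $\sigma_Z^{-1}$. We have found $\gamma_0\in\Gamma(A\times A')$ taking $\|w\|^{-1}w\otimes e_0$ to $e_0$. Now take $\gamma=\gamma_0^{-1}(I-2e_0e_0^*)\gamma_0$.

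\underline{Step 2: the general case.} Let $U$ have entries in $\Q(\zeta_q)$, where $\zeta_q=e^{2\pi i/q}$. Let $Z$ be a register with $q$ elements and let $T$ be the matrix of a $q$-cycle on $Z$. There is a flat vector $f$ with $Tf=\zeta_qf$. The algebra $\Q[T]$ is isomorphic to $\prod_{d\mid q}\Q(\zeta_d)$, and transposition corresponds to conjugation. Let $\widetilde U$ be the matrix over $\Q[T]$ whose component is $U$ for $d=q$ and $I$ for the other $d$. It is a rational orthogonal matrix on $\C^A\otimes\C^Z$, and $\widetilde U(v\otimes f)=Uv\otimes f$. Since $f\in\Gamma(Z)e_0$, step 1 finishes the proof.
\end{proof}

\begin{corollary}\label{allgood}
The set of all cyclotomic unit vectors of $\C^r$ is good.
\end{corollary}

\begin{proof}
Identify $\C^r$ with $\C^A$ for a register $A$, and let $v_1,\ldots,v_s$ be unit vectors. Each is the image of $e_0$ under a cyclotomic unitary. Indeed, if $x=v_i-e_0\neq0$, then $I-xx^*/(x^*v_i)$ is unitary and sends $v_i$ to $e_0$. By lemma \ref{synthesis}, there is a register $A'$ such that all $v_i\otimes e_0$ belong to $\Gamma(A\times A')e_0$.

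By (K1), we can enlarge $A'$ so that $\C^{A'}$ has mutually unbiased bases $\cH_1,\ldots,\cH_s$ of flat vectors. All $v_i\otimes h$ with $h\in\cH_i$ then belong to $\Gamma(A\times A')e_0$. Apply lemmas \ref{orbit} and \ref{reduction}$\,a)$.
\end{proof}

\begin{Theorem}\label{refinement}
Let $\C^D=\bigoplus_yW^j_y$, $1\leq j\leq t$, be pairwise independent measurements. For some $K$, there are $t$ mutually unbiased bases of $\C^D\otimes\C^K$ such that every vector of the $j$th basis lies in one of the spaces $W^j_y\otimes\C^K$.
\end{Theorem}

\begin{proof}
We turn the measurements into bases one at a time, enlarging the space and preserving independence. Suppose that the first $j-1$ measurements on the current space $\C^r$ are bases, and let $v_1,\ldots,v_s$ be all their vectors. Let $P_y$ be the projections of the $j$th measurement, of ranks $r_y$. Independence gives $\|P_yv_i\|^2=r_y/r$.

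By corollary \ref{allgood} and lemma \ref{reduction}$\,b)$, there are bases $\cH_i$ and $\cG$ satisfying \eqref{flatten}, such that each $g\in\cG$ has reduced state $P_y/r_y$ for some $y$. In particular, $g$ lies in the range of $P_y\otimes I$. Replace each $v_i$ by the vectors $v_i\otimes h$, $h\in\cH_i$. Replace the $j$th measurement by $\cG$, and every projection $P'$ of a later measurement by $P'\otimes I$.

The first $j-1$ bases remain mutually unbiased because the $\cH_i$ are, and they are unbiased to $\cG$ by \eqref{flatten}. The later measurements remain independent of each other and of the first $j-1$ bases. They are also independent of $\cG$, since
$$\langle g,(P'\otimes I)g\rangle=\frac{\Tr(P_yP')}{r_y}=\tau(P').$$
After $t$ steps all the measurements are bases.
\end{proof}

\section{Pairwise independent random variables}

We now obtain many independent measurements from a single basis of $\C^m$, by adding classical randomness to its outcome. All probability spaces are finite and all probabilities are rational.

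\begin{definition}
For $1\leq c<m$, let $C(m,c)$ be the supremum of the numbers $t$ with the following property. There are a random variable $X$, uniform on a set of size $m$, and pairwise independent random variables $Y_1,\ldots,Y_t$, such that $X$ takes at most $m-c$ values on each event $\{Y_j=y\}$.
\end{definition}

Thus every value of every $Y_j$ excludes at least $c$ values of $X$. Clearly $C(m,c)$ is nonincreasing in $c$. It is nondecreasing in $m$: conditionally on a new value of $X$, give $(Y_1,\ldots,Y_t)$ its original unconditional law.

\begin{lemma}\label{lift}
If $q$ is a prime power and $c<q\leq m$, then
$$N(m,m-c)\geq(q+1)\,C(q,c).$$
\end{lemma}

\begin{proof}
Let $X,Y_1,\ldots,Y_t$ be as in the definition of $C(q,c)$. Clearing denominators, we may assume that the probability space is $[q]\times\Omega$ with the uniform measure, and that $X$ is the first coordinate. Let $\{u_{gx}\}_x$, $0\leq g\leq q$, be the bases in (K1). Put $\mathcal K=\C^{\Omega^{q+1}}$. For each pair $(g,j)$, define a measurement on $\C^q\otimes\mathcal K$ by
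$$W^{g,j}_y=\operatorname{span}\{u_{gx}\otimes e_\omega:\ Y_j(x,\omega_g)=y\}.$$
Two of these with the same $g$ are independent because the $Y_j$ are. If $g\neq g'$, then
$$\tau(P^{g,j}_yP^{g',j'}_{y'})=\frac1q\sum_{x,x'}\frac1q\Pr(Y_j=y\mid X=x)\Pr(Y_{j'}=y'\mid X=x'),$$
which is $\Pr(Y_j=y)\Pr(Y_{j'}=y')$. So all $(q+1)t$ measurements are pairwise independent. Each $W^{g,j}_y$ lies in $Q\otimes\mathcal K$ for a subspace $Q\subset\C^q$ of dimension at most $q-c$.

Now consider $(\C^q\oplus\C^{m-q})\otimes\C^q\otimes\mathcal K$. On the first summand, let each measurement act on the first and third factors. On the second summand, let it act on the second and third factors. This is a direct sum of copies of the original family, so independence is preserved. Each subspace now lies in $(Q\oplus\C^{m-q})\otimes\C^q\otimes\mathcal K$, and $\dim(Q\oplus\C^{m-q})\leq m-c$. Hence the bases given by theorem \ref{refinement} have Schmidt rank at most $m-c$.
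\end{proof}

To match \eqref{upper}, we need $C(m,c)$ to be about $(m-c)(m-1)/c$. We begin with exact cases.

\begin{lemma}\label{exact}\leavevmode
\begin{itemize}
\item[$a)$] If $s$ is a prime power, then $C(s^a,cs^{a-1})\geq\frac{s^a-1}{s-1}\,C(s,c)$.
\item[$b)$] If $c<s$ and $c\in\{1,2,s-1\}$, then $C(s,c)\geq(s-c)(s-1)/c$.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{Part $a)$:} Let $X$ be uniform on $\F_s^a$. There are $\frac{s^a-1}{s-1}$ pairwise nonproportional nonzero linear forms in $X$. They are uniform and pairwise independent. Apply a construction for $C(s,c)$ to each form, using independent auxiliary randomness.

\underline{Part $b)$:} For $c=s-1$ take $Y_1=X$. The case $(s,c)=(4,2)$ then follows from part $a)$. In the remaining cases let $t=(s-c)(s-1)/c$, so that $t-1=s(s-c-1)/c$.

Take a list of $t$ subsets of $[s-1]$, each of size $c$, that covers every point $s-c$ times. Put it in random order and apply a random permutation of $[s]$. Let $Y_1,\ldots,Y_t$ be the resulting sets and let $X$ be the image of $s$. Then $X\notin Y_j$. By symmetry, the law of two of the sets is determined by the law of $|Y_1\cap Y_2|$. Its mean is
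$$\frac{c(s-c-1)}{t-1}=\frac{c^2}s,$$
as for two independent uniform sets. This settles $c=1$.

For $c=2$ we also need $\Pr(Y_1=Y_2)=\frac2{s(s-1)}$. The list of all pairs in $[s-1]$ gives probability $0$. For odd $s\geq5$, a perfect matching repeated $s-2$ times gives $\frac2s$. For even $s\geq6$, a cycle of length $s-1$ repeated $\frac{s-2}2$ times gives $\frac{s-4}{s(s-3)}$. Both numbers are at least $\frac2{s(s-1)}$, so a mixture of two lists works.
\end{proof}

\begin{lemma}\label{fewexcluded}
If $c/m\to0$, then $C(m,c)\geq(1-o(1))\,m^2/c$.
\end{lemma}

\begin{proof}
Let $p$ be the largest prime with $c(p+3)\leq m$, and let $s=p+3$. Then $p\sim m/c\to\infty$.

We consider random arrays with $t$ rows, $d$ columns and entries in $[s]$, in which the symbol $s$ does not occur in the first column. The law must be invariant under permutations of the rows, and under permutations of the allowed symbols in any one column. For the first two rows $y,y'$, let $\delta_i=s-1$ if $y_i=y'_i$ and $\delta_i=-1$ otherwise. Call the array \emph{admissible} if
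\begin{equation}\label{admissible}
\E\prod_{i=1}^d(1+\delta_iw)=1
\end{equation}
as a polynomial in $w$.

If the two rows agree in $J$ places, the product is $(1+(s-1)w)^J(1-w)^{d-J}$. These $d+1$ polynomials are linearly independent. So \eqref{admissible} says that $J$ has the same law as for two independent uniform words. Now permute all $s$ symbols at random in each column, independently, and permute the columns at random. The rows become pairwise independent. The image $X$ of the pair $(\text{column }1,\text{ symbol }s)$ is uniform on $[d]\times[s]$, and a row $y$ excludes the $d$ values $(i,y_i)$. Thus an admissible array gives $C(ds,d)\geq t$.

Let $\kappa(t)$ be the least number of columns of an admissible array with $t$ rows. Deleting rows and adding columns of independent uniform symbols preserve admissibility. One column containing each of $s-1$ symbols $s-1$ times, in random order, is admissible. Hence $\kappa(p^2)=1$. We claim that
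\begin{equation}\label{recursion}
\kappa(Lpq)\leq\kappa(pq)+\left\lceil\frac{(L-1)q}p\right\rceil\qquad\text{for }1\leq L\leq p\text{ and prime powers }q\geq p.
\end{equation}

Let $t=pq$ and stack $L$ independent copies of an admissible array with $t$ rows. The expectation in \eqref{admissible} is $1$ for two rows of the same copy. For rows of different copies it is $1+\frac w{s-1}$, since these are independent and uniform on $[s-1]\times[s]^{d-1}$.

Append $r=\lceil(L-1)q/p\rceil\leq q$ columns, independent of the old ones, as follows. Fix a set $V\subset\F_q$ of size $p$ and distinct $\mu_1,\ldots,\mu_r\in\F_q$. Label the rows of each copy by $V\times\F_q$, using a random bijection. In the $i$th new column, give the rows on each line $\{(x,\mu_ix+b):x\in V\}$ a uniformly random sequence of $p$ distinct symbols. All these choices are independent.

Two rows of one copy share at most one of the lines, and they share one with probability $\eta=r(p-1)/(t-1)$. So the new columns contribute the factor $1-\eta w$ for rows of the same copy, and the factor $1$ otherwise. Since $(p-1)(p+2)\geq p^2$, we have
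$$(t-1)\eta\geq\frac{(L-1)t}{s-1}.$$
With a suitable probability, replace all the new entries by independent uniform symbols. This lowers $\eta$ until equality holds. After shuffling all $Lt$ rows, the expectation in \eqref{admissible} is
$$\frac{t-1}{Lt-1}(1-\eta w)+\frac{(L-1)t}{Lt-1}\Big(1+\frac w{s-1}\Big)=1.$$
This proves \eqref{recursion}.

By induction on $a$, \eqref{recursion} gives $\kappa(Lp^a)\leq Lp^{a-2}$ for $a\geq2$ and $L\leq p$. Hence $\kappa(t)\leq2t/p^2$ for all $t\geq p^2$. If $c\leq p$, we have $\kappa(cp^2)\leq c$. If $c>p$, take $L=\lfloor\sqrt p\rfloor$ and let $q\geq p$ be the largest prime not exceeding $p(c-1)/(L+1)$. Then $Lpq\sim cp^2$ and
$$\kappa(Lpq)\leq\frac{2q}p+\frac{(L-1)q}p+1\leq c.$$
In both cases $C(m,c)\geq C(cs,c)\geq(1-o(1))cp^2$, as required.
\end{proof}

The remaining range uses Pippenger's matching theorem \cite{PS}, in the following form. Consider a sequence of hypergraphs whose edges have a fixed size. Suppose that all degrees are $(1+o(1))\Delta$, where $\Delta\to\infty$, and that any two vertices lie in $o(\Delta)$ common edges. Then there are pairwise disjoint edges covering all but an $o(1)$ fraction of the vertices.

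\begin{lemma}\label{manyexcluded}
If $m\to\infty$ and $c/m\to\gamma$, where $0<\gamma<1$, then
$$C(m,c)\geq(1-o(1))\,\frac{1-\gamma}\gamma\,m.$$
\end{lemma}

\begin{proof}
Fix $0<\epsilon<(1-\gamma)/4$. Choose $d\geq2$ and a set $S\subset\F_2^d$ of odd size, whose density $\rho$ lies in $[1-\gamma-2\epsilon,\,1-\gamma-\epsilon]$, such that the numbers
$$\theta_\lambda=\frac1{|S|}\sum_{z\in S}(-1)^{\lambda\cdot z}\qquad(0\neq\lambda\in\F_2^d)$$
satisfy $|\theta_\lambda|\leq\epsilon$. By Hoeffding's inequality, a random set works for large $d$, after changing one element if necessary. Since $|S|$ is odd, $\theta_\lambda\neq0$. Put $T_\lambda=\lfloor\theta_\lambda^{-2}\rfloor-2\geq(1-3\epsilon^2)\theta_\lambda^{-2}$. By Parseval's identity,
\begin{equation}\label{sigma}
\sigma:=\sum_{\lambda\neq0}\frac1{T_\lambda}\leq\frac{1-\rho}{\rho\,(1-3\epsilon^2)}.
\end{equation}

\underline{Step 1: orthogonal signs.} Fix $\lambda$ and write $T=T_\lambda$, $\theta=\theta_\lambda$. Then $T-\theta^2T^2\geq2\theta^2T\geq1$. A variable $\Sigma\in\{-T,-T+2,\ldots,T\}$ with mean $\theta T$ can be chosen with variance at most $1$, and hence with $\E\Sigma^2\leq T$. It can also be chosen with $\E\Sigma^2=T^2$. A mixture has $\E\Sigma^2=T$. A uniformly random vector of $T$ signs with sum $\Sigma$ then has pairwise orthogonal coordinates $f_1,\ldots,f_T$, each of mean $\theta$. Realize these variables, for every $\lambda$, on one uniform space $\Omega$ whose size is divisible by $|S|$.

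Fix a power $L$ of $12$ and a real Hadamard matrix $H$ of order $L$. Let $\cF_\lambda$ be the set of functions $f:[L]\times\Omega\to\{\pm1\}$ such that each $f(i,\cdot)$ has mean $\pm\theta_\lambda$. The functions $H(r,i)f_j(\omega)$ form an orthogonal subset $\cO_\lambda\subset\cF_\lambda$ of size $LT_\lambda$. Let $G$ be the group that permutes $\Omega$ and changes sign, separately for each $i$. It preserves orthogonality and acts transitively on $\cF_\lambda$.

Let $\Xi$ be the set of maps $\xi:[L]\times\Omega\to\F_2^d$ such that each $\xi(i,\cdot)$ is uniformly distributed on a translate of $S$. The map $\xi\mapsto(-1)^{\lambda\cdot\xi}$ from $\Xi$ to $\cF_\lambda$ has fibres of equal size, because every element of $G$ lifts to a permutation of $\Xi$.

\underline{Step 2: a packing.} Keep these data fixed and let $a\to\infty$. Independently for each nonzero $u\in\F_2^a$, choose $\lambda(u)=\lambda$ with probability $1/(\sigma T_\lambda)$. Let $\cO(u)$ be the image of $\cO_{\lambda(u)}$ under a random element of $G$.

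The vertices of our hypergraph are the triples $(u,\lambda(u),f)$ with $f\in\cO(u)$. A given triple $(u,\lambda,f)$ with $f\in\cF_\lambda$ is a vertex with probability $L/(\sigma|\cF_\lambda|)$. So, with probability tending to $1$, there are $(1+o(1))(2^d-1)L2^a/\sigma$ vertices. For an injective linear map $U:\F_2^d\to\F_2^a$ and $\xi\in\Xi$, the set
$$\{(U\lambda,\lambda,(-1)^{\lambda\cdot\xi}):\lambda\neq0\}$$
is an edge if all its elements are vertices. The edge determines $U$ and $\xi$.

Let $M$ be the number of maps $U$. Conditionally on any choice at $u$ that makes $(u,\lambda,f)$ a vertex, its expected degree is
$$\Delta=\frac M{2^a-1}\cdot\frac{|\Xi|}{|\cF_\lambda|}\prod_{\mu\neq0,\lambda}\frac L{\sigma|\cF_\mu|}.$$
This does not depend on the vertex, and it has order $2^{a(d-1)}$. Two distinct nonzero vectors lie in the image of $O(2^{a(d-2)})$ maps $U$. Hence two vertices share $O(2^{-a}\Delta)$ edges, and changing the choice at one $u'\neq u$ changes the degree by $O(2^{-a}\Delta)$. By the bounded differences inequality \cite{McD}, the degree differs from $\Delta$ by more than $2^{-a/4}\Delta$ with probability at most $2\exp(-c_12^{a/2})$, for a constant $c_1>0$. There are only $O(2^a)$ triples. So Pippenger's theorem applies to some outcome of the choices, and gives $(1-o(1))L2^a/\sigma$ disjoint edges.

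\underline{Step 3: the variables.} On the uniform space $[L]\times\F_2^a\times\Omega$, let $X=(i,x)$. To each of the disjoint edges associate
$$Y(i,x,\omega)=U^{\mathsf T}x+\xi(i,\omega)\in\F_2^d.$$
The nontrivial characters of $Y$ are the functions $(-1)^{u\cdot x}f(i,\omega)$, where $(u,\lambda,f)$ runs through the edge. These functions have mean zero, and distinct vertices give orthogonal functions. Therefore any two of the variables $Y$ are independent and uniform. On the event $\{Y=y\}$, for each $i$, the vector $U^{\mathsf T}x$ lies in a fixed translate of $S$. Since $U^{\mathsf T}$ is onto, $X$ takes at most $\rho L2^a$ values. With $m_0=L2^a$, we have shown that
$$C(m_0,(1-\rho)m_0)\geq(1-o(1))\,m_0/\sigma.$$

As $\log_212$ is irrational, finitely many values of $L$ suffice to find such an $m_0$ in $[(1-\epsilon)m,m]$ for every large $m$. Since $(\gamma+\epsilon)(1-\epsilon)>\gamma$, we eventually have $(1-\rho)m_0\geq c$. Monotonicity gives $\liminf C(m,c)/m\geq(1-\epsilon)/\sigma$. Use \eqref{sigma} and let $\epsilon\to0$.
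\end{proof}

\section{The maximum number of bases}

We can now combine the constructions.

\begin{Theorem}\label{main}
Let $1\leq k<m$.
\begin{itemize}
\item[$a)$] For every $\epsilon>0$ there is $m_0$ such that, for all $m\geq m_0$ and all $k$,
$$\left(1-\frac1k-\epsilon\right)\frac{k(m^2-1)}{m-k}\leq N(m,k)\leq\frac{k(m^2-1)}{m-k}.$$
\item[$b)$] If $m=s^a$ for a prime power $s$ and $\frac km\in\{\frac1s,\frac{s-2}s,\frac{s-1}s\}$, then
$$N(m,k)=\frac{k(m^2-1)}{m-k}.$$
In particular, equality holds when $m$ is a prime power and $k\geq m-2$.
\end{itemize}
\end{Theorem}

\begin{proof}
The upper bounds are Cariello's inequality \eqref{upper}.

\underline{Part $a)$:} Otherwise there is a sequence of counterexamples with $m\to\infty$, necessarily with $k\geq2$. We may assume that $k/m$ converges. If the limit is $0$, then $B(m,k)\sim km$, while theorem \ref{small} gives $N(m,k)\geq(1-o(1))(k-1)m$. This is a contradiction.

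If the limit is positive, let $c=m-k$ and let $q$ be the largest prime not exceeding $m$. Then $q\sim m$, and $c/q$ tends to some $\gamma<1$. Apply lemma \ref{fewexcluded} if $\gamma=0$ and lemma \ref{manyexcluded} if $\gamma>0$. In both cases $C(q,c)\geq(1-o(1))km/c$. By lemma \ref{lift}, $N(m,k)\geq(1-o(1))km^2/c$, again a contradiction.

\underline{Part $b)$:} Write $m-k=cs^{a-1}$ with $c\in\{1,2,s-1\}$. By lemmas \ref{lift} and \ref{exact},
$$N(m,k)\geq(m+1)\cdot\frac{m-1}{s-1}\cdot\frac{(s-c)(s-1)}c=\frac{k(m^2-1)}{m-k}.$$
The last statement is the case $a=1$.
\end{proof}

\begin{corollary}
We have $N(m,k)/B(m,k)\to1$ as $k\to\infty$, uniformly in $m>k$. Moreover, there is an absolute constant $c_0>0$ such that $N(m,k)\geq c_0B(m,k)$ for all $2\leq k<m$.
\end{corollary}

\begin{proof}
Both statements follow from theorem \ref{main}$\,a)$. For the second, take $\epsilon=1/4$ and use $N(m,k)\geq1$ for the finitely many remaining pairs.
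\end{proof}

\begin{remark}
Theorem \ref{main}$\,b)$ covers every pair with $m\leq4$. For instance, $N(3,2)=16$, $N(4,2)=15$ and $N(4,3)=45$. It also gives $N(5,3)=36$ and $N(5,4)=96$.
\end{remark}

Finally, we return to \eqref{purity}. Let $S(m,t)$ be the supremum of $\frac1n\sum_{j,i}\cP(\psi_{ji})$ over all $n$ and all families of $t$ mutually unbiased bases of $\C^m\otimes\C^n$. Since $\cP\leq1$, inequality \eqref{purity} gives $S(m,t)\leq\min\{tm,\,m^2+t-1\}$.

\begin{corollary}\label{corpurity}\leavevmode
\begin{itemize}
\item[$a)$] $S(m,t)=(1-o(1))\min\{tm,\,m^2+t-1\}$ as $m\to\infty$, uniformly in $t$.
\item[$b)$] For every $m$ and all sufficiently large $t$, some family attains equality in \eqref{purity}.
\end{itemize}
\end{corollary}

\begin{proof}
\underline{Part $a)$:} Let $d$ be the largest prime not exceeding $m$, and let $t_0=\min\{t,d+1\}$. The proof of theorem \ref{small}, with $\ell=1$, gives $t_0$ cyclotomic bases. The vector \eqref{twoterms} has purity at least $\|f\|^4$. Also, $\|f\|^2$ is its weight on the first $d$ coordinates of $\C^m$, which averages to $d/m$ over a basis. So the average purity is at least $d^2/m^2$.

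Add $t-t_0$ measurements with a single outcome and apply theorem \ref{refinement}. The average purity of the first $t_0$ bases is unchanged, and every other vector has purity at least $1/m$. Hence $S(m,t)\geq t_0d^2/m+t-t_0$. This suffices, since $d\sim m$.

\underline{Part $b)$:} Let $H$ be a real Hadamard matrix whose order $D/2$ is divisible by $m$. Partition the edges of the complete graph on $[D]$ into $D-1$ perfect matchings. For each matching $\{\{a_l,b_l\}\}_l$ and each row $r$ of $H$, consider
$$\sum_lH_{rl}(e_{a_l}e_{b_l}^*+e_{b_l}e_{a_l}^*)\qquad\text{and}\qquad i\sum_lH_{rl}(e_{a_l}e_{b_l}^*-e_{b_l}e_{a_l}^*).$$
Add the $D-1$ diagonal matrices given by the nonconstant rows of a normalized real Hadamard matrix of order $D$. We have $D^2-1$ Hermitian involutions, which form an orthogonal basis of the traceless matrices. Their eigenspaces are pairwise independent measurements on $\C^m\otimes\C^{D/m}$.

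For $t\geq D^2-1$, add measurements with a single outcome and apply theorem \ref{refinement}. We get $t$ bases of some $\C^m\otimes\C^n$. For each traceless $m\times m$ matrix $X$, the matrix $X\otimes I$ is a sum of traceless matrices, each diagonal in one of the bases. The terms from different bases are orthogonal, so
$$\sum_{j,i}|\langle\psi_{ji},(X\otimes I)\psi_{ji}\rangle|^2=n\Tr(X^*X).$$
Summing over an orthonormal basis of the traceless matrices $X$ gives $\sum_{j,i}\big(\cP(\psi_{ji})-\frac1m\big)=(m^2-1)n$. This is equality in \eqref{purity}.
\end{proof}

\section*{Summary and Conclusion}

We turned the upper bound $k(m^2-1)/(m-k)$ into an asymptotic formula for the maximum number of mutually unbiased bases of Schmidt rank at most $k$. The formula holds as $k\to\infty$, for all local dimensions $m>k$. It gives the correct order from $k=2$ on, and it is exact in several infinite families. The purity inequality behind the bound is optimal as well.

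For small ranks, a permutation of coordinates removed all divisibility conditions at the cost of one unit of Schmidt rank. For large ranks, we built independent measurements from classical random variables and refined them to bases.

We have not decided whether $N(m,k)\sim km$ for each fixed $k$. Over the real numbers we found only the order of magnitude, for $3\leq k\leq m/2$. It also remains to find how large $n$ must be for the maximum to be reached.

\end{document}
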